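\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the relation between deques\\ and two stacks in parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elvey Price and Guttmann found an algebraic relation between the generating functions for permutations sortable by a double-ended queue (deque) and by two stacks in parallel (tsip), and suggested that it might have a much simpler proof. We give a short, self-contained one. Each sequence of operations is weighted by a factor $1/2$ for every free choice that it makes, and the relation then follows from the first-return decomposition of Dyck words. As a by-product, using Elvey Price's theorem that the two growth rates are equal, we prove the equation for the critical point conjectured by Albert and Bousquet-M\'elou.
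\end{abstract}

\section{Introduction}

The question of which permutations a given data structure can produce goes back to Knuth \cite{K68}, who answered it for a stack and for an input-restricted deque. Even and Itai \cite{EI71}, Tarjan \cite{T72} and Pratt \cite{P73} went on to study stronger machines, among them the unrestricted deque and two stacks in parallel. Both of these resisted enumeration for some forty years.

Write $d_n$ and $p_n$ for the numbers of permutations that a deque and two parallel stacks, respectively, can produce from $12\cdots n$. Passing to inverses shows that these are also the numbers of sortable permutations. Put
\[D=D(t)=\sum_{n\ge0}d_nt^n,\qquad P=P(t)=\sum_{n\ge0}p_nt^n.\]

In 2010 Albert, Atkinson and Linton \cite{AAL10} bounded the two growth rates and suggested that they coincide. In 2015 Albert and Bousquet-M\'elou \cite{AB15} characterised $P$ by functional equations involving quarter-plane loops with weighted corners. Elvey Price and Guttmann \cite{EG17} then solved the deque problem by proving that
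\[P=\frac{(D-1)(D-t-1)}{2t(D-1-tD)}.\]
The equality of the growth rates was proved in 2019 by Elvey Price \cite{EP19}.

The proof in \cite{EG17} is the only earlier proof of this relation that we know. It selects a canonical operation sequence for each permutation, and decomposes sequences into ``unbreakable'' skeletons with two-stack words inserted between their letters. The three-variable generating function of the skeletons is then eliminated by means of two other three-variable series and the quarter-plane equation of \cite{AB15}. Its authors close by remarking that a much simpler argument might exist.

Here we prove the relation, as Theorem \ref{main}, without canonical sequences, skeletons or the quarter-plane equation, and without assuming any result from the papers above. There is one auxiliary unknown $A=A(t)$, and the theorem comes from eliminating it between
\[\frac1P=\Bigl(2-\frac1A\Bigr)(1-2tA)\qquad\text{and}\qquad D=1+\frac{t}{1-2tA}.\]

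Several ingredients are inherited. The encoding by words follows \cite{AB15,EG17}. Eager output is due to Pratt \cite{P73}, and Lemma \ref{eager} is essentially in \cite{AB15,EG17}. Lemma \ref{fork} takes the place of the uniqueness proposition of \cite{EG17}. It uses the same reflections, and the same idea of watching the first old item to leave, but avoids the induction along a chain of overlapping items. Our factors $1/2$ correspond to the reflectable components of \cite{AB15}, which go back to the two-colourings of \cite{EI71}. The series $A$ is a weighted counterpart of the series of ``big-walks'' used in \cite{EP19} to compare growth rates.

In Section 2 we express $D$ and $P$ as weighted sums over words, and in Section 3 we decompose these words, which completes the proof. Section 4 is an application: it shows that $P(t_c)=1/\bigl(2(1-\sqrt{t_c})^2\bigr)$ at the radius of convergence $t_c$, as conjectured in \cite{AB15}. Section 5 concludes.

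\section{Notation and weighted operation sequences}

The items $1,\dots,n$ arrive in this order. For $a\in\{1,2\}$, the operation $I_a$ inserts the next item at end $a$ of the deque, and $O_a$ outputs the item at end $a$. A word in these four letters is an \emph{operation sequence} if erasing the subscripts leaves a Dyck word, that is, a balanced bracketing in which $I$ opens and $O$ closes. It is a \emph{tsip word} if the letters with subscript $1$ form a Dyck word, and so do those with subscript $2$. The tsip words are the ways of operating two parallel stacks. Applied to a deque, a tsip word uses the two ends as stacks and leaves any earlier contents untouched. A permutation that a machine can produce is \emph{achievable} by it.

An \emph{excursion} is a word $I_avO_b$ in which $v$ is an operation sequence. Every operation sequence $w$ is uniquely a concatenation of excursions. It is a tsip word if and only if all these pieces are, since two stacks holding no items in total are both empty. More generally, each input letter of $w$ begins exactly one factor (block of consecutive letters) that is an excursion. We call all such factors the \emph{excursions of $w$}, and write $c(w)$ for the number of them that are tsip words. The \emph{level} of an excursion of $w$ is the number of items in the deque just before it starts.

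\begin{defn}
A word is \emph{eager} if it has no factor $I_1O_2$ or $I_2O_1$. A \emph{run} is an eager operation sequence whose excursions of level $0$ all have the form $I_1vO_1$. An excursion of a run $w$ is \emph{free} if it has level $1$, or if it has higher level and is a tsip word. We write $f(w)$ for the number of free excursions of $w$.
\end{defn}

For example, $4123$ is produced by the four runs $I_1I_aI_aI_bO_bO_{3-a}O_{3-a}O_1$. Each has two free excursions, beginning at its second and fourth letters.

\begin{lemma}\label{eager}
Every deque-achievable permutation $\pi$ is produced by a run. All runs producing $\pi$ move the same item at each step, and differ only in their subscripts.
\end{lemma}

\begin{proof}
Choose an operation sequence producing $\pi$ that minimises the sum of the positions of the output letters. It does not matter which end is used to enter an empty deque or to remove a lone item, so give these operations the subscript $1$. A factor $I_aO_b$ with $a\ne b$ would now start from a non-empty deque, so its two operations would commute, contrary to minimality. Thus we have a run.

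At any stage of a run, if the next operation is an output, then the next entry of $\pi$ is in the deque. If it is an input, then the next output will directly follow an input and, by eagerness, remove the item just inserted; so the next entry of $\pi$ is not yet in the deque. Hence $\pi$ dictates, step by step, whether to input or output, and therefore which item moves.
\end{proof}

\begin{lemma}\label{fork}
Let $w=uxv$ be a run producing $\pi$, where $x$ is a letter. If $x$ begins a free excursion, then the letters that follow the prefix $u$ in runs producing $\pi$ are exactly $I_1$ and $I_2$. Otherwise $x$ is the only such letter.
\end{lemma}

\begin{proof}
Suppose that $x$ begins a free excursion, and exchange the subscripts $1$ and $2$ throughout that excursion. The result is a run, since no factor $I_aO_b$ straddles the boundary of an excursion. It still produces $\pi$. Indeed, in a tsip excursion we have only exchanged the two stacks. In an excursion of level $1$ we have reflected the whole deque, which holds a single item at the start and at the finish. So both $I_1$ and $I_2$ can follow $u$, and by Lemma \ref{eager} no output can.

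Conversely, suppose that a run $ux'v'$ with $x'\neq x$ also produces $\pi$. We show that $x$ begins a free excursion. By Lemma \ref{eager}, the letters $x$ and $x'$ move the same item, at opposite ends. They are not outputs, for the item would then be alone and both letters would be $O_1$. So they are $I_1$ and $I_2$, and the deque is not empty after $u$. If it holds one item, we are done. Assume that it holds at least two, and call these items \emph{old}.

Call a later item \emph{split} if the two runs insert it at opposite ends; the item moved by $x$ is one. Let $e$ be the shortest non-empty prefix of $xv$ after which the deque holds no split item. Thus a split item is present just before each operation of $e$ other than $x$.
\begin{itemize}
\item \emph{No old item leaves during $e$.} The old items form the same block in both runs. As there are at least two, the first of them to leave must use the same end in both runs. Any split item present at that moment would be in its way in one of the runs. Consequently, throughout $e$, the old items divide the deque into two stacks.
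\item \emph{Every item $y$ that enters during $e$ leaves during $e$.} For split $y$ this holds by the choice of $e$. Otherwise some split item $z$ is present when $y$ enters, and one of the runs puts $y$ above $z$ on the same stack. So $y$ leaves before $z$.
\end{itemize}
Hence $e$ is a tsip word. So is its first excursion, which is therefore free.
\end{proof}

\begin{prop}\label{sums}
With $|w|$ denoting the length of $w$, we have
\[D=\sum_{\text{runs }w}2^{-f(w)}t^{|w|/2},\qquad
P=\sum_{\text{eager tsip words }v}2^{-c(v)}t^{|v|/2}.\]
\end{prop}

\begin{proof}
We use the coin-tossing argument familiar from Kraft's inequality. Fix a deque-achievable $\pi$. Build a run producing $\pi$ from left to right, always keeping a prefix of some such run, and tossing a fair coin whenever two letters are possible. By Lemma \ref{fork}, the run $w$ is obtained with probability $2^{-f(w)}$. So these numbers sum to $1$ over the runs producing $\pi$, which gives the first formula.

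Now let $\sigma$ be tsip-achievable, and apply this to the deque-achievable permutation $\pi=(\sigma_1+2)\cdots(\sigma_n+2)\,2\,1$. The items $1$ and $2$ enter first, leave last, and meanwhile divide the deque into two stacks. The runs producing $\pi$ are therefore the words $w=I_1I_avO_aO_1$, where $a\in\{1,2\}$ and $v$ is an eager tsip word producing $\sigma$. Since $f(w)=1+c(v)$, the numbers $2^{-c(v)}$ sum to $1$ over these $v$, which gives the second formula.
\end{proof}

\section{Enumeration}

Give each eager operation sequence $v$ the \emph{weight} $\omega(v)=2^{-c(v)}t^{|v|/2}$, and let $A$ be the total weight of all of them, including the empty word.

\begin{lemma}\label{param}
The series $A$ satisfies
\begin{equation}\label{PD}
\frac1P=\Bigl(2-\frac1A\Bigr)(1-2tA)\qquad\text{and}\qquad D=1+\frac{t}{1-2tA}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the total weight of the eager excursions, and $C$ that of the eager tsip excursions. A concatenation of excursions is eager exactly when each piece is, and weights multiply. Hence $A=1/(1-B)$ and, by Proposition \ref{sums}, $P=1/(1-C)$.

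The excursion $I_avO_b$ is eager exactly when $v$ is, apart from the two exceptions $I_1O_2$ and $I_2O_1$. Call $t\,\omega(v)$ its \emph{inner weight}. This is twice its weight if it is a tsip word, and equals its weight otherwise. Summing the inner weights of all eager excursions in two ways gives
\begin{equation}\label{key}
B+C=t(4A-2).
\end{equation}
On substituting $B=1-1/A$ and $C=1-1/P$, this becomes the first equation.

A run is uniquely a concatenation of words $I_1e_1\cdots e_kO_1$, where $k\ge0$ and the $e_i$ are arbitrary eager excursions. Its free excursions are the $e_i$ themselves and the tsip excursions strictly inside them. So each $e_i$ contributes, as a factor in the sum for $D$, half of its inner weight. These halves total $t(2A-1)$, and therefore
\[D=\left(1-\frac{t}{1-t(2A-1)}\right)^{-1}=1+\frac{t}{1-2tA}.\qedhere\]
\end{proof}

\begin{thm}[Elvey Price and Guttmann \cite{EG17}]\label{main}
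The generating functions $D$ and $P$ of the permutations sortable by a deque and by two stacks in parallel satisfy
\begin{equation}\label{first}
P=\frac{(D-1)(D-t-1)}{2t(D-1-tD)}
\end{equation}
or, equivalently,
\begin{equation}\label{second}
2D=2+t+2tP-2t^2P-t\sqrt{1-4P+4P^2-8tP^2+4t^2P^2-4tP},
\end{equation}
where the square root has constant term $1$.
\end{thm}

\begin{proof}
The second equation of \eqref{PD} gives
\[1-2tA=\frac{t}{D-1},\qquad A=\frac{D-t-1}{2t(D-1)},\qquad 2-\frac1A=\frac{2(D-1-tD)}{D-t-1},\]
so the first equation of \eqref{PD} is \eqref{first}. In terms of $G=(D-1)/t$, equation \eqref{first} reads
\[G^2-(1+2P-2tP)\,G+2P=0.\]
The discriminant of this quadratic is the series under the root in \eqref{second}. Its two roots have constant terms $1$ and $2$, so $G(0)=d_1=1$ selects the negative sign. This is \eqref{second}.
\end{proof}

As an illustration, from $P=1+t+2t^2+6t^3+23t^4+103t^5+\cdots$ the equations \eqref{PD} give $A=1+t+4t^2+20t^3+113t^4+689t^5+\cdots$, and then the known expansion
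\[D=1+t+2t^2+6t^3+24t^4+116t^5+634t^6+3762t^7+\cdots.\]

\section{Analysis}

The series $A$ also locates the critical point. In this section only, we use an outside result, the theorem of Elvey Price \cite{EP19} that \emph{$P$ and $D$ have the same radius of convergence $t_c$}. The following statement was derived in \cite{AB15,EG17} from three conjectures on quarter-plane loops. The weak inequality was proved in \cite{EP19}, where equality at $t_c$ was left open.

\begin{thm}\label{critical}
For $0\le t\le t_c$ we have $\sqrt{2P(t)}\ge1+\sqrt{2tP(t)}$, with equality precisely at $t=t_c$. Moreover,
\[P(t_c)=\frac{1}{2(1-\sqrt{t_c})^2}\qquad\text{and}\qquad D(t_c)=\frac{1+t_c^{3/2}}{1-t_c}.\]
\end{thm}

\begin{proof}
Coefficientwise we have $P\le A$ and, by \eqref{PD}, $2t^2A\le D$. So $A$ also has radius of convergence $t_c$. The first equation of \eqref{PD} can be written
\[2(1-\sqrt t)^2-\frac1P=\frac{(1-2\sqrt t\,A)^2}{A}.\]
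By this and the second equation of \eqref{PD}, it suffices to show that $4tA^2<1$ for $0<t<t_c$ and that $4t_cA(t_c)^2=1$. (These also give $t_c\le1/4$.)

Let $\delta(v)$ be the number of letters $I_1$ in an operation sequence $v$ minus the number of letters $O_1$. Let $V$ and $W$ be the sums of $\delta(v)^2\omega(v)$ over eager operation sequences and eager excursions respectively. Both converge for $0<t<t_c$, since $|\delta(v)|\le|v|$. Exchanging the subscripts preserves $\omega$ and negates $\delta$. So when we split $v$ into excursions and expand $\delta(v)^2$, the cross terms cancel, and $V=W/(1-B)^2=A^2W$. As $\delta$ vanishes on tsip words, $W$ may be computed with inner weights. For non-empty $v$, the values of $\delta$ on the four words $I_avO_b$ are $\delta(v)$, $\delta(v)$ and $\delta(v)\pm1$. Hence $W=t\bigl(4V+2(A-1)\bigr)$, and
\[(1-4tA^2)\,V=2tA^2(A-1)>0\qquad(0<t<t_c).\]
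Thus $4tA^2<1$ in this range, and $4t_cA(t_c)^2\le1$ by monotone convergence.

Suppose that $4t_cA(t_c)^2<1$. Put $\beta=B(t_c)<1$ and $\Phi(t,y)=4t/(1-y)$. At $(t_c,\beta)$ we have $\partial\Phi/\partial y=4t_cA(t_c)^2<1$. So we can choose first $\varepsilon\in(0,1-\beta)$ and then $s>t_c$ such that $\Phi(s,\beta+\varepsilon)-\Phi(t_c,\beta)\le\varepsilon$. Write $A=\sum a_nt^n$ and $B=\sum b_nt^n$, and let
\[\varepsilon_N=\sum_{n\le N}b_n(s^n-t_c^n),\qquad\text{so that}\qquad
\beta+\varepsilon_N=\sum_{n\le N}b_ns^n+\sum_{n>N}b_nt_c^n.\]
Then $\varepsilon_0=0$, and if $\varepsilon_N\le\varepsilon$ we have
\[\varepsilon_{N+1}\le4\sum_{n\le N}a_n(s^{n+1}-t_c^{n+1})\le\Phi(s,\beta+\varepsilon_N)-\Phi(t_c,\beta)\le\varepsilon.\]
The first inequality holds because $b_{n+1}\le4a_n$, by \eqref{key}. For the second, expand both geometric series as sums over tuples $(n_1,\dots,n_k)$ of positive integers and subtract term by term. Every difference is non-negative, and since $A=1/(1-B)$, the tuples with $n_1+\dots+n_k\le N$ give exactly the sum on the left. By induction $\varepsilon_N\le\varepsilon$ for all $N$, so $B(s)\le\beta+\varepsilon<1$. Then $A$ converges at $s>t_c$, a contradiction.
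\end{proof}

\section{Conclusion}

Once every free choice carries a factor $1/2$, the relation between deques and two stacks in parallel reduces to \eqref{key}, which records the effect of deleting the first and last letters of an excursion. The tsip words enter only through their total weight, so their internal structure never has to be analysed. The same equation leads to the values of $P$ and $D$ at the critical point. It does not determine the critical exponents estimated in \cite{EG17}, and we have not addressed these.

\end{document}
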